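# Exact Athermodynamic Alignment in the Randomly Stirred Two-Dimensional Enstrophy Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the angle between the small-scale vorticity transport and the large-scale vorticity gradient in the two-dimensional enstrophy cascade. Simulations find a broad distribution with a maximum at 90°. We prove that the distribution collapses onto 90° when the enstrophy is spread without intermittency over many octaves and the fluid is stirred by a smooth random flow. The stirring rate may be any fixed fraction, however small, of the r.m.s. vorticity. The transport tends to an explicit solenoidal field, the self-induced strain carries no enstrophy flux at leading order, and Kraichnan's logarithmic correction is absent. No closure is used. The results are unconditional for inviscid evolution from Gaussian $k^{-3}$ data, and hold for forced steady states under explicit hypotheses.

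---

The cascade of enstrophy to small scales has been central to the theory of two-dimensional (2D) turbulence since the work of Kraichnan, Batchelor and Leith [1]. It is nonlocal, because every octave of a $k^{-3}$ spectrum contributes equally to the mean-square strain. Kraichnan [2] inferred that the stretching rate grows with the number of octaves and corrected the spectrum by a factor $(\ln k)^{-1/3}$; see also Falkovich and Lebedev [3]. This reasoning presumes that a finite fraction of the vorticity transport is down-gradient. Wang, Chen, Ecke and Eyink [4] measured the angle between transport and gradient in a simulation. They found a nearly flat distribution with a weak maximum at 90°, a configuration they called *athermodynamic*. They linked it to nonlocal triads but left its explanation open. The journal version [5] confirmed the preference for 90° and found, contrary to [4], that a local nonlinear model reproduces it. To our knowledge the alignment has not been derived from the equations of motion. In this letter we derive it for a randomly stirred fluid. Our main result is that, in a long inertial range, the weak preference becomes an exact law.

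The closest theoretical results are of three kinds. For the Euler and Navier-Stokes equations there are rigorous enstrophy balances and conditional laws for the mean flux [6], which do not determine the angle. For a passive scalar, Batchelor's spectrum [7] has been proved in cumulative form [8]. Nazarenko and Laval [9] obtained it for vorticity by neglecting interactions among the small scales, and nearly passive behavior of filaments has long been argued on physical grounds [10]. Finally, anomalous enstrophy dissipation has been proved for the Euler equation with *rough* random stirring, which dominates the nonlinearity at small scales [11]. Our stirring is smooth, and the accumulated self-induced strain may exceed it by any fixed factor.

We consider the equation

$$\partial_t\omega+(\mathbf v+\mathbf u)\cdot\nabla\omega=f \tag{1}$$

in a periodic square of side $2\pi$. Here $\mathbf v=\nabla^\perp\Delta^{-1}\omega$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $f$ collects all forcing and damping. The stirring is Kraichnan's white-in-time flow, in the Stratonovich sense:

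$$\mathbf u=\sum_{\mathbf q}a_{\mathbf q}\,\mathbf q^\perp\left[\dot B_{\mathbf q}\cos\mathbf q\cdot\mathbf x+\dot B'_{\mathbf q}\sin\mathbf q\cdot\mathbf x\right].$$

The sum is finite, the Brownian motions are independent, and the weights make the gradient at a point isotropic:

$$\langle\partial_ju_i(t)\,\partial_lu_k(t')\rangle=\lambda\,(3\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk})\,\delta(t-t'). \tag{2}$$

Then $\lambda$ is the Lyapunov exponent of $\mathbf u$. Condition (2) can be met on the single shell $|\mathbf q|=5$, where $\mathbf u\cdot\nabla\,\mathrm{curl}\,\mathbf u=0$. If $f$ then includes the term $-\mathbf v\cdot\nabla\,\mathrm{curl}\,\mathbf u$, Eq. (1) is the equation of [4] for $\omega+\mathrm{curl}\,\mathbf u$, with a rapidly fluctuating additive force on that shell.

As in [4], we use a Gaussian filter $\overline g_\ell=e^{\ell^2\Delta/2}g$. The vorticity transport and the local enstrophy flux are

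$$\boldsymbol\sigma_\ell=\overline{(\mathbf v\omega)}_\ell-\overline{\mathbf v}_\ell\,\overline\omega_\ell,\qquad Z_\ell=-\nabla\overline\omega_\ell\cdot\boldsymbol\sigma_\ell ,$$

and $\theta$ is the angle between $\boldsymbol\sigma_\ell$ and $\nabla\overline\omega_\ell$. Brackets denote the average over space and realizations, $P$ is the corresponding probability, and $\|g\|_r=\langle|g|^r\rangle^{1/r}$.

A long inertial range is described by a sequence of smooth, nonanticipating, mean-zero solutions, labelled by $N\to\infty$. We choose the unit of time so that $\|\omega(0)\|_2=1$, and hold $\mathbf u$ fixed. Let $X_t$ be the flow of $\mathbf v+\mathbf u$. We make three assumptions.

**(H1)** *No octave dominates.* At $t=0$, $\ \sup_\kappa\sum_{\kappa\le|\mathbf k|<2\kappa}\langle|\hat\omega_{\mathbf k}|^2\rangle\to0$.

**(H2)** *Intermittency is bounded.* At $t=0$, $\ \|\overline\omega_\ell-\overline\omega_{\ell'}\|_8\le C\|\overline\omega_\ell-\overline\omega_{\ell'}\|_2+o(1)$, uniformly in $0\le\ell<\ell'\le\infty$.

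**(H3)** *Forcing and damping are slow.* The field $\rho(t)=\omega(t)-\omega(0)\circ X_t^{-1}$ obeys $\|\rho(t)\|_8\to0$, uniformly on bounded time intervals.

The last condition holds if $\int_0^t\|f\|_8\,dt'\to0$. All three hold when $f=0$ and the data are homogeneous and Gaussian, with spectrum $k^{-3}$ for $1\le k\le2^N$, with or without the logarithmic factor. Smooth solutions then exist for all time [12]. For forced steady states, (H1)–(H3) are what the theory of [2,3] itself predicts, and experiment supports (H2) [13]. None of them says anything about orientation.

Two more definitions are needed. Let $\mathbf p$ be a passive gradient carried by the stirring alone:

$$\partial_t\mathbf p+\mathbf u\cdot\nabla\mathbf p+(\nabla\mathbf u)^\top\mathbf p=0,\qquad \mathbf p(0)=(1,0),$$

where $(\nabla\mathbf u)_{ij}=\partial_ju_i$. Put $\mathbf n=\mathbf p/|\mathbf p|=(\cos\alpha,\sin\alpha)$ and $\mathbf e=\mathbf n^\perp$. Next, since $\partial_\ell\overline\omega_\ell=\ell\Delta\overline\omega_\ell$, integration by parts gives

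$$\int_0^\infty\left\langle h''(\overline\omega_\ell)\,\ell^2|\nabla\overline\omega_\ell|^2\right\rangle\frac{d\ell}{\ell}=\langle h(\omega)\rangle-h(0). \tag{3}$$

The case $h=\omega^2/2$ shows that $\ell^2|\nabla\overline\omega_\ell|^2\,d\ell/\ell$ is the distribution of enstrophy over position and scale. Let $P_*$ be the probability that samples position, realization and scale with this weight.

We write $Q\rightsquigarrow0$ for $\lim_{t\to\infty}\limsup_{N\to\infty}|Q|=0$. For a statistic of a steady state this means simply $Q\to0$ as $N\to\infty$.

**Theorem.** *Assume (H1)–(H3), and let $\lambda>0$ be arbitrary.*

*(i) The velocity gradient becomes a pure shear. For every $0<\gamma<\lambda$,*

$$P\left(|(\mathbf e\cdot\nabla)\mathbf v|>e^{-\gamma t}\right)\rightsquigarrow0,\qquad\|\nabla\mathbf v-\omega\,\mathbf e\otimes\mathbf n\|_4\rightsquigarrow0. \tag{4}$$

*(ii) The transport approaches $\boldsymbol\sigma^\perp_\ell=\ell^2\,\overline\omega_\ell\nabla^\perp\overline\omega_\ell$:*

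$$\int_0^\infty\langle|\boldsymbol\sigma_\ell-\boldsymbol\sigma_\ell^\perp|^2\rangle\frac{d\ell}{\ell^3}\rightsquigarrow0,\qquad\text{whereas}\qquad\int_0^\infty\langle|\boldsymbol\sigma_\ell^\perp|^2\rangle\frac{d\ell}{\ell^3}=\frac{\langle\omega^4\rangle}{12}\ge\frac1{12}-o(1). \tag{5}$$

*(iii) The alignment becomes exactly athermodynamic. For every $a>0$,*

$$P_*\left(|\theta-\pi/2|>a\right)\rightsquigarrow0,\qquad\int_0^\infty\langle|Z_\ell|\rangle\frac{d\ell}{\ell}\rightsquigarrow0. \tag{6}$$

*(iv) Let $\Pi_\ell$ be the total mean flux due to advection by $\mathbf v+\mathbf u$, and let $\Omega(\ell)=\frac12\langle\overline\omega_\ell^2\rangle$. Uniformly in $\ell_-<\ell_+$,*

$$\int_{\ell_-}^{\ell_+}\Pi_\ell\frac{d\ell}{\ell}-\lambda\left[\Omega(\ell_-)-\Omega(\ell_+)\right]\rightsquigarrow0. \tag{7}$$

The estimate of [2] would make the flux integral in (6) of order one. We find that it vanishes even with the absolute value inside, so forward transfer and backscatter disappear separately at this order. If a steady state has constant flux $\eta$, then (7) is the cumulative form of

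$$E(k)=(\eta/\lambda)\,k^{-3}.$$

The argument of [2] would add to $\lambda$ a self-induced rate of order $\Omega(\ell)^{1/2}$, which is much the larger term when $\lambda\ll1$. By (7), its coefficient is zero.

The mechanism is simple. Parallel filaments, like superposed parallel Kelvin waves [14], induce a shear along themselves, which moves vorticity along its own contours. The same geometry underlies Chemin's striated regularity [15]. The difficulty is to show that weak stirring makes the filaments parallel in spite of their much stronger mutual strain. We first separate the scales into bands, then construct a Lyapunov functional for their misalignment, and finally evaluate $\boldsymbol\sigma_\ell$.

We use the following standard facts. The flow $\Phi_t$ of $\mathbf u$ and its inverse are smooth and area-preserving, and the sup norms of their derivatives have all moments on bounded time intervals [16]. The maximal function $M$, the Littlewood-Paley square function, and the multipliers $\varphi(D)$ are bounded on $L^r$ for $1<r<\infty$ [17]. Here $\varphi(D)$ multiplies $\hat g_{\mathbf k}$ by a smooth $\pi$-periodic function $\varphi(\xi)$ of the polar angle $\xi$ of $\mathbf k$. We also use

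$$|g(\mathbf x)-g(\mathbf x')|\le C|\mathbf x-\mathbf x'|\left[M\nabla g(\mathbf x)+M\nabla g(\mathbf x')\right] \tag{8}$$

and, for solenoidal $\mathbf w$, Calderón's commutator estimate [18]

$$\|[\mathbf w\cdot\nabla,\varphi(D)]g\|_2\le C_\varphi\|\nabla\mathbf w\|_4\|g\|_4. \tag{9}$$

To describe scale separation, let $\ell=\ell(N)\to0$ and let $g$ be a sequence of fields bounded in $L^r$ for some $r>2$. We call $g$ *fine* at $\ell$ if its mean-square content at $|\mathbf k|\le R/\ell$ tends to zero for every fixed $R$. We call it *coarse* at $\ell$ if its content at $|\mathbf k|\ge1/(R\ell)$ does so. Equivalently, $g$ is coarse if $g(\mathbf x+\ell\mathbf z)-g(\mathbf x)\to0$ in probability for each $\mathbf z$. Continuous functions of coarse fields are therefore coarse, provided they obey such an $L^r$ bound. Coarse and fine fields are asymptotically orthogonal.

**Lemma 1.** *For fixed $t$, composition with $X_t^{\pm1}$ preserves both properties.*

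*Proof.* We follow Crippa and De Lellis [19]. Write $X_t=\Phi_t\circ Y_t$. Then $Y_t$ is the flow of the solenoidal field $(\nabla\Phi_t)^{-1}\mathbf v\circ\Phi_t$, whose gradient is bounded in $L^2$. Apply (8) to this field, integrate along two trajectories, and include the Lipschitz constants of $\Phi_t^{\pm1}$. It follows that each of $X_t^{\pm1}$ changes $|\mathbf x-\mathbf x'|$ by a factor at most $\exp[\Gamma(\mathbf x)+\Gamma(\mathbf x')]$, where $\Gamma\ge0$ and $\langle\Gamma\rangle$ is bounded independently of $N$.

If $g$ is coarse, then $g-\overline g_\ell$ and $\ell\nabla\overline g_\ell$ tend to zero in $L^2$. Apply (8) to $\overline g_\ell$ at the points $X_t^{\pm1}(\mathbf x)$ and $X_t^{\pm1}(\mathbf x+\ell\mathbf z)$, each of which is uniformly distributed. This shows that $g\circ X_t^{\pm1}$ is coarse.

If $g$ is fine at $\ell$, a diagonal argument shows that it is also fine at some $\ell'=o(\ell)$. Let $G$ be $g\circ X_t^{-1}$ filtered at length $\ell/R$. It is coarse at $\ell'$, and hence so is $G\circ X_t$. Therefore $\langle G\,(g\circ X_t^{-1})\rangle=\langle(G\circ X_t)\,g\rangle\to0$. The left side controls the content of $g\circ X_t^{-1}$ at $|\mathbf k|\le R/\ell$. The same argument applies to $X_t$. ∎

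The next lemma says that a fine field acts like a positive distribution of waves, whose directions are turned by coarser flows. This is the idea of the microlocal defect measures of Tartar and Gérard [20]. For a symbol $\Psi=\sum_l\Psi_l(\mathbf x)e^{2il\xi}$ of fixed finite degree, $\Psi(D)g$ means that the coefficients multiply after the multipliers have acted.

**Lemma 2.** *Let $g$ be fine at $\ell$ and bounded in $L^8$. Let $\chi$ and the $\Psi_l$ be coarse at $\ell$ and bounded in $L^r$ for some $r>3$.*

*(a) $\langle\chi\,\varphi(D)g\rangle\to0$, and $\langle\chi\,[\varphi(D)g][\psi(D)g]\rangle-\langle\chi\,g\,(\varphi\psi)(D)g\rangle\to0$.*

*(b) If $\Psi\ge0$, then $\liminf\langle g\,\Psi(D)g\rangle\ge0$.*

*(c) Let $\mathbf w$ be solenoidal, with $\nabla\mathbf w$ bounded in $L^8$ and coarse at $\ell$. Then, in $L^2$,*

$$[\mathbf w\cdot\nabla,\varphi(D)]g-(\dot\xi_{\mathbf w}\varphi')(D)g\to0,\qquad\dot\xi_{\mathbf w}=-\hat{\mathbf k}\cdot(\nabla\mathbf w)\hat{\mathbf k}^\perp,$$

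*where $\hat{\mathbf k}=(\cos\xi,\sin\xi)$. If instead $g$ is coarse and $\nabla\mathbf w$ is fine, the commutator tends to zero in $L^2$.*

*Proof.* With smooth cutoffs, restrict the coarse fields to $|\mathbf k|\le1/\ell$ and the fine fields to $|\mathbf k|\ge R/\ell$. By interpolation, Hölder's inequality and (9), the errors vanish as $N\to\infty$. The first claim of (a) then follows by orthogonality.

Split $g$ into shells $|\mathbf k|\sim2^j$. On each shell $\varphi(D)$ acts by a kernel $F_j$ with

$$\int\left(|\mathbf z||F_j|+|\mathbf z|^2|\nabla F_j|\right)d\mathbf z\le C2^{-j}.$$

Summing over shells gives $\|[\chi,\varphi(D)]g\|_{3/2}\le C(\ell/R)\|\nabla\chi\|_3\|g\|_3\le C/R$. Since $\varphi(D)$ is symmetric and $R$ is arbitrary, this proves the rest of (a).

For (b), take a smooth partition of unity $\sum_j\varphi_j(\xi)^2=1$ with narrow supports around angles $\xi_j$. The symbol $e^{2il\xi}-\sum_je^{2il\xi_j}\varphi_j^2$ is uniformly small, so its multiplier is small on $L^2$. By Hölder's inequality with exponents $(3,6,2)$ and by (a), $\langle g\Psi(D)g\rangle$ differs arbitrarily little in the limit from

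$$\sum_j\left\langle\Psi(\mathbf x,\xi_j)\,[\varphi_j(D)g]^2\right\rangle\ge0.$$

For (c), the commutator acting on the shell $g_j$ is

$$\int\nabla F_j(\mathbf z)\cdot[\mathbf w(\mathbf x)-\mathbf w(\mathbf x-\mathbf z)]\,g_j(\mathbf x-\mathbf z)\,d\mathbf z.$$

The linear Taylor term of $\mathbf w$ has symbol $-[(\nabla\mathbf w)^\top\mathbf k]\cdot\nabla_{\mathbf k}\varphi=\dot\xi_{\mathbf w}\varphi'$. The remainders sum to at most $C(\ell/R)\|\nabla^2\mathbf w\|_4\|g\|_4\le C/R$ in $L^2$. In the reversed case, each of the two terms of the commutator is bounded by $C\|\mathbf w\|_4\|\nabla g\|_4\le C/R$. ∎

We now divide the inertial range into $m$ bands, with $m$ fixed as $N\to\infty$. Choose $\ell_1>\dots>\ell_m=0$ so that $\|\overline\omega_{\ell_i}(0)\|_2^2=i/m$. At $t=0$ set $\omega_1=\overline\omega_{\ell_1}$ and $\omega_i=\overline\omega_{\ell_i}-\overline\omega_{\ell_{i-1}}$ for $i\ge2$. At later times set $\omega_i(t)=\omega_i(0)\circ X_t^{-1}$. By Parseval's identity, (H2) and conservation of area,

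$$\omega=\sum_i\omega_i+\rho,\qquad\|\omega_i\|_2^2\le\frac1m,\qquad\|\omega_i\|_8\le\frac C{\sqrt m}+o(1). \tag{10}$$

By (H1), $\omega(0)$ is fine at some $\ell_0\to0$, and any fixed number of octaves around $\ell_i$ holds vanishing enstrophy. Hence $\omega_i$ is fine at $\ell_{i-1}$ and, for $i<m$, coarse at $\ell_i$. Lemma 1 extends this to every fixed $t$. In particular $\|\mathbf v(t)\|_4\to0$.

Let $\mathbf v_i$ be the velocity induced by $\omega_i$, and define

$$W_i=\sum_{j<i}\omega_j,\qquad\mathbf y_i=(\mathbf e\cdot\nabla)\mathbf v_i,\qquad\mathbf c_i=\sum_{j<i}\mathbf y_j.$$

Both $W_i$ and $\mathbf c_i$ are coarse at $\ell_{i-1}$. They are bounded in $L^8$ independently of $m$, because $W_i$ is a rearrangement of a filtered initial field.

For any solenoidal $\mathbf w$, the matrix $\nabla\mathbf w-(\mathrm{curl}\,\mathbf w)\,\mathbf e\otimes\mathbf n$ is symmetric and traceless, and it maps $\mathbf e$ to $(\mathbf e\cdot\nabla)\mathbf w$. Its operator norm is therefore

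$$|\nabla\mathbf w-(\mathrm{curl}\,\mathbf w)\,\mathbf e\otimes\mathbf n|=|(\mathbf e\cdot\nabla)\mathbf w|. \tag{11}$$

Let $\beta=\xi-\alpha$ be the angle between a wavevector and $\mathbf p$. By (11), the bands coarser than $i$ turn that wavevector at the rate

$$\dot\xi=W_i\sin^2\beta+b_i(\xi),\qquad|b_i|\le|\mathbf c_i|. \tag{12}$$

The first term may be large compared with $\lambda$, but it can be treated exactly, because $W_i$ is constant along particle paths. Add to (12) the turning caused by $\mathbf u$. Resolving (2) in the frame $(\mathbf n,\mathbf e)$ gives the Itô equations

$$\begin{aligned}d\ln|\mathbf p|&=\lambda\,dt+\sqrt\lambda\,dB_1,\\ d\beta&=(W\sin^2\beta+b)\,dt-\sqrt\lambda\,\sin2\beta\,dB_1+2\sqrt\lambda\,\sin^2\beta\,dB_2,\end{aligned} \tag{13}$$

with independent $B_1,B_2$. The drift of $|\mathbf p|^2\phi(\beta)$ is $|\mathbf p|^2(L_W\phi+b\phi')$, where

$$L_W\phi=2\lambda\sin^2\beta\;\phi''+(W\sin^2\beta-2\lambda\sin2\beta)\,\phi'+4\lambda\phi.$$

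Substituting $\phi=\psi\sin^2\beta$ gives $L_W\phi=\sin^2\beta\,[\sin^2\beta\,(2\lambda\psi'+W\psi)]'$. Thus, for every $W$,

$$\phi_W(\beta)=\sin^2\beta\;e^{-W\beta/2\lambda},\qquad0\le\beta\le\pi, \tag{14}$$

solves $L_W\phi_W=0$. A parallel shear of any strength therefore leaves intact the decay of $\sin^2\beta$ like $|\mathbf p|^{-2}$.

Fix $A\ge1$ and $\delta>0$, and extend $\phi_W$ periodically. For $|W|\le2A$ we have $|\phi_W'|\le C\sqrt{\phi_W}$ and $\sin^2\beta\le C\phi_W$. The extension is $C^1$. Its second derivative is bounded and jumps only at $\beta=0$, where its coefficient in $L_W$ vanishes. The Fejér means of $\phi_W$ therefore converge in $C^1$, and $L_W$ applied to them tends to zero, uniformly in $\beta$ and $|W|\le2A$. Using Young's inequality on $b\phi'$, we find for each $\varepsilon>0$ a Fejér mean $\tilde\phi_W$ with

$$L_W\tilde\phi_W+b\,\tilde\phi_W'\le\delta\tilde\phi_W+C_1b^2+\varepsilon,\qquad\sin^2\beta\le C_2\tilde\phi_W+\varepsilon \tag{15}$$

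for all real $b$. The constants $C_1,C_2$ depend only on $A,\delta,\lambda$.

It remains to control the feedback $b_i$. Since $C_1$ is large, we must use the fact that each band is turned only by coarser ones. Put $K=C_1C_2/\delta$, and define weights by

$$\chi_1=1,\qquad\chi_{i+1}=\frac{\zeta(W_{i+1})}{1+K\omega_i^2}\,\chi_i. \tag{16}$$

Here $\zeta$ is continuous, $0\le\zeta\le1$, $\zeta=1$ on $[-A,A]$, and $\zeta=0$ outside $[-2A,2A]$. Each $\chi_i$ is coarse at $\ell_{i-1}$ and exactly conserved along particle paths. Our Lyapunov functional is

$$V=\sum_{i=1}^mV_i,\qquad V_i=\left\langle\chi_i|\mathbf p|^2\,\omega_i\,[\tilde\phi_{W_i}(\xi-\alpha)](D)\,\omega_i\right\rangle. \tag{17}$$

We shall also need

$$I=\sum_iI_i,\qquad I_i=\langle\chi_i|\mathbf p|^2|\mathbf c_i|^2\omega_i^2\rangle,\qquad J_i=\langle\chi_i|\mathbf p|^2|\mathbf c_i|^2\rangle.$$

On a fixed time interval, $\mathcal R$ will denote any bounded error with $\limsup_N|\mathcal R|\le C\varepsilon+C_\varepsilon m^{-1/2}$ at each time. The constants may depend on $A,\delta,\lambda$ and the interval, but not on $m$.

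To differentiate $V$, write $\mathbf u=\sum_a\mathbf u_a\dot B_a$ and $\mathcal C_a=[\mathbf u_a\cdot\nabla,\varphi(D)]$. Since $\omega_i$ is exactly transported, along a particle path

$$d[\varphi(D)\omega_i]=[\mathbf v\cdot\nabla,\varphi(D)]\omega_i\,dt+\sum_a\mathcal C_a\omega_i\,dB_a+\frac12\sum_a[\mathbf u_a\cdot\nabla,\mathcal C_a]\omega_i\,dt. \tag{18}$$

The $\mathbf u_a$ are fixed smooth fields. By the symbol calculus for commutators, $\mathcal C_a$ and $[\mathbf u_a\cdot\nabla,\mathcal C_a]$ have principal symbols $\Lambda_a\varphi$ and $\Lambda_a^2\varphi$, where $\Lambda_a=\mathbf u_a\cdot\nabla+\dot\xi_{\mathbf u_a}\partial_\xi$. The remainders have order $-1$, so they tend to zero in $L^2$ on the fine field $\omega_i$.

In the first term of (18), split $\mathbf v$ according to (10). By Lemma 2(c), the coarser bands produce the rate (12) and the finer bands contribute $o(1)$. By (9), the residual $\rho$ contributes $o(1)$, and band $i$ itself contributes $O(1/m)$ in $L^2$. After multiplication by $\omega_i$ and summation over $i$, this self-interaction is $O(m^{-1/2})$. Finally, $\mathbf p$ has an extra drift $\mathbf v\cdot\nabla\mathbf p$ along the true paths, which contributes $o(1)$ because $\|\mathbf v\|_4\to0$.

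Up to these errors, the fields $e^{2il\xi}(D)\omega_i$ obey the same linear Itô equations as the functions $e^{2il\xi}$ of a single wavevector. The product rule therefore reproduces the drift computed from (13). The stochastic integrals have square-integrable integrands and zero mean. Hence

$$\frac{dV}{dt}=\sum_i\left\langle\chi_i|\mathbf p|^2\omega_i\,[L_{W_i}\tilde\phi_{W_i}+b_i\tilde\phi'_{W_i}](D)\,\omega_i\right\rangle+\mathcal R\le\delta V+C_1I+\mathcal R. \tag{19}$$

The inequality follows from (12), (15) and Lemma 2(b).

The weights (16) are designed to bound $I$. With $z=K\omega_i^2$, we have pointwise

$$\frac{|\mathbf c_i+\mathbf y_i|^2}{1+z}\le(1-z)|\mathbf c_i|^2+2\mathbf c_i\cdot\mathbf y_i+|\mathbf y_i|^2+z^2|\mathbf c_i|^2+2z|\mathbf c_i||\mathbf y_i|.$$

Multiply by $\chi_i|\mathbf p|^2$ and average. The left side is at least $J_{i+1}$, and the first term on the right gives $J_i-KI_i$. The last two terms are $O(m^{-3/2})$ by (10). The field $\mathbf y_i$ is obtained from $\omega_i$ by the symbol $\hat{\mathbf k}^\perp(\hat{\mathbf k}\cdot\mathbf e)$, whose squared length is $\sin^2\beta$. By Lemma 2(a) the cross term is $o(1)$. By Lemma 2(a,b) and (15), the term $|\mathbf y_i|^2$ gives at most $C_2V_i+C\varepsilon/m+o(1)$. Summing over $i$, with $J_1=0$, we obtain

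$$J_{m+1}+KI\le C_2V+\mathcal R. \tag{20}$$

Equations (19) and (20), with our choice of $K$, give

$$dV/dt\le2\delta V+\mathcal R.$$

Also $V(0)\le\sup_{|W|\le2A}\|\phi_W\|_\infty+o(1)$, by Lemma 2(b) and (10). For given $t$, choose first $\varepsilon$ small and then $m$ large. Gronwall's inequality, Fatou's lemma and (20) yield

$$\limsup_N\left\langle\chi_{m+1}|\mathbf p|^2\,|(\mathbf e\cdot\nabla)\mathbf v|^2\right\rangle\le C_3e^{2\delta t}, \tag{21}$$

with $C_3$ independent of $t$ and $m$. Here we used $\|\mathbf c_{m+1}-(\mathbf e\cdot\nabla)\mathbf v\|_8\to0$.

To remove the weights, note that $\chi_{m+1}\ge e^{-KA}$ wherever $\max_i|W_i|\le A$ and $\sum_i\omega_i^2\le A$. Both quantities are conserved along paths, and initially $|W_i|\le CM\omega$. The exceptional set therefore has probability at most $C/A$, whatever $m$ may be. By (13), $\ln|\mathbf p|$ is Gaussian with mean and variance $\lambda t$, so $|\mathbf p|\ge e^{(\lambda-\delta)t}$ except with probability $e^{-\delta^2t/2\lambda}$. Taking $\delta=(\lambda-\gamma)/3$, Chebyshev's inequality and (21) give

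$$\limsup_NP\left(|(\mathbf e\cdot\nabla)\mathbf v|>e^{-\gamma t}\right)\le\frac CA+e^{-\delta^2t/2\lambda}+C_3e^{KA}e^{-2\delta t}.$$

Letting $t\to\infty$ and then $A\to\infty$ proves the first claim in (4). The second follows from (11) and the uniform $L^8$ bound. This proves (i).

We turn to the transport. As a first approximation consider the Nonlinear Model, $\boldsymbol\sigma^{NL}_\ell=\ell^2(\nabla\overline{\mathbf v}_\ell)\nabla\overline\omega_\ell$. We claim that at every fixed time

$$\int_0^\infty\langle|\boldsymbol\sigma_\ell-\boldsymbol\sigma_\ell^{NL}|^2\rangle\frac{d\ell}{\ell^3}\to0. \tag{22}$$

This step holds also for $\lambda=0$. It shows that the model becomes exact when no octave dominates, in agreement with [5].

Let $G^\tau=e^{\tau\Delta/2}$. We use the identity

$$G^\tau(gh)-G^\tau g\,G^\tau h=\int_0^\tau G^{\tau-\tau'}(\nabla G^{\tau'}g\cdot\nabla G^{\tau'}h)\,d\tau',$$

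which Johnson [21] applied to the energy cascade. Using it twice,

$$\boldsymbol\sigma_\ell-\boldsymbol\sigma^{NL}_\ell=\int_0^{\ell^2}\tau\,G^{\ell^2-\tau}\left(\partial_j\partial_kG^\tau\mathbf v\;\partial_j\partial_kG^\tau\omega\right)d\tau.$$

Put $s(\ell)=\|\ell\nabla\overline\omega_\ell\|_4$. The two factors are bounded in $L^4$ by $Cs(\sqrt\tau/2)/\sqrt\tau$ and $Cs(\sqrt\tau/2)/\tau$. Hence

$$\ell^{-1}\|\boldsymbol\sigma_\ell-\boldsymbol\sigma_\ell^{NL}\|_2\le C\int_0^1s(\ell z/2)^2\,dz.$$

By Minkowski's inequality, the integral in (22) is at most $C\int s^4\,d\ell/\ell$.

For $2\le r<\infty$ we have $\int\|\ell\nabla\overline g_\ell\|_r^r\,d\ell/\ell\le C\|g\|_r^r$, by interpolation between (3) and the $L^\infty$ bound. Restrict the integral to $\ell_i<\ell<\ell_{i-1}$, or to $\ell>\ell_1$ if $i=1$, and take $g=\omega-\omega_i$. For $r=2$ it tends to zero by Parseval's identity and the separation of the bands. For $r=8$ it is bounded, so it also tends to zero for $r=4$. Consequently

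$$\limsup_N\int s^4\,\frac{d\ell}\ell\le C\limsup_N\sum_i\|\omega_i\|_4^4\le\frac Cm. \tag{23}$$

Since $m$ is arbitrary, (22) follows.

Next we compare $\boldsymbol\sigma^{NL}_\ell$ with $\boldsymbol\sigma_\ell^\perp$. From (11) and $\nabla^\perp=\mathbf e\,(\mathbf n\cdot\nabla)-\mathbf n\,(\mathbf e\cdot\nabla)$,

$$\ell^{-2}|\boldsymbol\sigma^{NL}_\ell-\boldsymbol\sigma^\perp_\ell|\le|(\mathbf e\cdot\nabla)\overline{\mathbf v}_\ell|\,|\nabla\overline\omega_\ell|+|\overline\omega_\ell|\,|\mathbf e\cdot\nabla\overline\omega_\ell|. \tag{24}$$

Let $\mathbf y=(\mathbf e\cdot\nabla)\mathbf v$. Moving the smooth field $\mathbf e$ through the filter gives

$$|(\mathbf e\cdot\nabla)\overline{\mathbf v}_\ell-\overline{\mathbf y}_\ell|+\ell\,|\mathbf e\cdot\nabla\overline\omega_\ell-\mathrm{curl}\,\overline{\mathbf y}_\ell|\le C\ell\,\sup|\nabla\mathbf e|\;M\nabla\mathbf v.$$

Fix a small $\ell_*$. On $\ell<\ell_*$ these errors contribute $O(\ell_*^2)$ to the integral in (5). The whole range $\ell>\ell_*$ contributes $o(1)$, because $s(\ell)\to0$ for fixed $\ell$ and $s(\ell)\le Ce^{-\ell^2/4}$. In each remaining product in (24), bound the undifferentiated filtered field by its maximal function and integrate the other factor into a square function. Letting $N\to\infty$ and then $\ell_*\to0$,

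$$\limsup_N\int\langle|\boldsymbol\sigma^{NL}_\ell-\boldsymbol\sigma^\perp_\ell|^2\rangle\frac{d\ell}{\ell^3}\le C\limsup_N\|\omega\|_4^2\|\mathbf y\|_4^2.$$

With (i) and (22), this proves the first part of (5). The second part is (3) with $h=\omega^4/12$. This proves (ii).

Since $\boldsymbol\sigma_\ell^\perp\cdot\nabla\overline\omega_\ell=0$, the flux statement in (6) follows from (3), (5) and the Cauchy-Schwarz inequality. For the angle, let $h''$ in (3) be the indicator of $[-a,a]$, so that $0\le h(\omega)\le a|\omega|$. This gives $P_*(|\overline\omega_\ell|\le a)\le2a+o(1)$. By (5) and Chebyshev's inequality,

$$P_*\left(|\boldsymbol\sigma_\ell-\boldsymbol\sigma_\ell^\perp|>a^2\ell^2|\nabla\overline\omega_\ell|\right)\rightsquigarrow0.$$

Outside these two events $|\boldsymbol\sigma_\ell-\boldsymbol\sigma_\ell^\perp|\le a|\boldsymbol\sigma_\ell^\perp|$, so $|\cos\theta|\le a$. As $a$ can be taken arbitrarily small, this proves (iii).

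For (iv), it remains to compute the flux carried by the stirring. By Itô's formula, $\mathbf u$ changes $\sum_{\mathbf k}F(\mathbf k)\langle|\hat\omega_{\mathbf k}|^2\rangle$ at the rate $\sum_{\mathbf k}\mathcal LF\,\langle|\hat\omega_{\mathbf k}|^2\rangle$, where

$$\mathcal LF=\frac12\sum_{\mathbf q}a_{\mathbf q}^2(\mathbf k\cdot\mathbf q^\perp)^2\left[F(\mathbf k+\mathbf q)+F(\mathbf k-\mathbf q)-2F(\mathbf k)\right].$$

Take $F=\int_{\ell_-}^{\ell_+}e^{-\ell^2k^2}d\ell/\ell$. Then

$$\int_{\ell_-}^{\ell_+}\left(\Pi_\ell-\langle Z_\ell\rangle\right)\frac{d\ell}{\ell}=-\frac12\sum_{\mathbf k}\mathcal LF\,\langle|\hat\omega_{\mathbf k}|^2\rangle.$$

For $j\ge1$ we have $|\nabla^jF|\le C_jk^{-j}$, uniformly in $\ell_\pm$. Taylor expansion and (2) therefore give

$$\mathcal LF=\lambda\,k\partial_kF+\tfrac12\lambda\,(k\partial_k)^2F+O(k^{-2}).$$

Since $k\partial_kF=e^{-\ell_+^2k^2}-e^{-\ell_-^2k^2}$, the first term yields $\lambda[\Omega(\ell_-)-\Omega(\ell_+)]$. The second contributes at most $C\sup_\ell s(\ell)^2$. This tends to zero by (23), because $s(\ell)\le2s(\ell')$ for $\ell/2\le\ell'\le\ell$. The third contributes at most $C\|\mathbf v\|_2^2\to0$. Together with (6), this proves (7) and completes the proof of the theorem. ∎

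The collapse of the angle is a dynamical effect, as the Gaussian example shows. At $t=0$ the fields $\nabla\overline{\mathbf v}_\ell$ and $\nabla\overline\omega_\ell$ are independent at a point, and the former is asymptotically isotropic. Given $\nabla\overline\omega_\ell$, the components of $\boldsymbol\sigma_\ell^{NL}$ along and across it are then independent Gaussians with variances in the ratio $1:3$. By (22), the initial density of $\theta$ on $[0,\pi]$ tends, in the sense of distributions, to

$$\frac{\sqrt3}{\pi\,(2+\cos2\theta)}.$$

A broad symmetric maximum at 90° is thus present even with random phases. The evolution turns it into $\delta(\theta-\pi/2)$.

The scope of the theorem should be kept in mind. The stirring may be arbitrarily weak compared with the total vorticity, but $N\to\infty$ is taken first, so it is strong compared with any single octave. We have not proved (4)–(7) for $\lambda=0$, the case simulated in [4], and we do not claim to exclude the logarithmic correction there. For forced steady states, (H1)–(H3) are assumed rather than derived. The angle distribution is weighted by enstrophy and averaged over scales, whereas [4] used a single filter length without weighting. We give no rate of convergence in $N$, and we do not determine the distribution of the small residual flux.

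In summary, for a randomly stirred 2D fluid the dominance of nonlocal triads implies exact athermodynamic alignment, which establishes in this setting the connection proposed in [4]. All octaves adopt one local direction, and their strains add up to a shear that stretches none of them. The leading transport, $\nabla^\perp(\ell^2\overline\omega_\ell^2/2)$, has zero divergence and drops out of the filtered vorticity equation. A subgrid model can therefore correlate perfectly with $\boldsymbol\sigma_\ell$ in this limit while having no effect on the resolved flow.
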